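\documentclass[leqno]{article}
\usepackage{amssymb, amsmath, enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\M}{{\mathcal M}}
\newcommand{\real}{{\mathbb R}}
\newcommand{\pf}{\noindent{\it Proof.~~}}
\newcommand{\cqd}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Noncommutative maximal ergodic theorems\\
via Markov's polynomial inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the noncommutative Dunford-Schwartz and
Stein maximal inequalities of Junge and Xu, including the optimal
order $(p-1)^{-2}$ of the constant in the former. No weak type
estimate, Marcinkiewicz theorem or martingale inequality is used.
The main new step is a trace inequality for monotone sequences of
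operators, which follows in a few lines from A.~A.~Markov's bound
for the derivative of a polynomial.
\end{abstract}

\setcounter{section}{-1}

\noindent{\bf Plan:}
\begin{itemize}
\item[0.] Introduction
\item[1.] Preliminaries
\item[2.] The maximal norms $[S]_p$
\item[3.] A trace inequality
\item[4.] Maximal inequalities for ergodic averages
\item[5.] Maximal inequalities for powers of symmetric maps
\item[6.] An example
\end{itemize}

\section{Introduction}

Two maximal inequalities underlie much of pointwise ergodic theory:
that of Dunford and Schwartz \cite{DS} for the averages of a
positive contraction, and that of Stein \cite{St} for the powers of
a symmetric one. In a von Neumann algebra a sequence of positive
operators usually has no supremum, so one looks for a common
majorant instead. After Lance's individual ergodic theorem \cite{L}
and Yeadon's weak type $(1,1)$ inequality \cite{Ye}, majorants in
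$L_p$ were found by Junge \cite{Ju} for martingales, and by Junge
and Xu \cite{JX2} in the ergodic setting. The purpose of this paper
is to give a short proof of the main theorem of \cite{JX2}.

Fix a von Neumann algebra $\M$ with a normal semifinite faithful
trace $\tau$. We write $L_p=L_p(\M,\tau)$, denote its positive cone
by $L_p^+$, and put $p'=p/(p-1)$. The conditions on a linear map
$T:\M\to\M$ are numbered as in \cite{JX2}:
\begin{itemize}
\item[(0.I)] $\|Tx\|_\infty\le\|x\|_\infty$ for $x\in\M$;
\item[(0.II)] $T(\M_+)\subset\M_+$;
\item[(0.III)] $\tau(Tx)\le\tau(x)$ for $x\in L_1\cap\M_+$;
\item[(0.IV)] $\tau(T(y)^*x)=\tau(y^*T(x))$ for $x,y\in L_2\cap\M$.
\end{itemize}
Under the first three, $T$ acts on every $L_p$ (Lemma \ref{ext}),
and so do the averages
$$M_n=M_n(T)=\frac1{n+1}\sum_{k=0}^nT^k .$$

\begin{thm}[Junge and Xu]\label{main}
Assume {\rm (0.I) - (0.III)} and let $1<p<\infty$.
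\begin{enumerate}[{\rm i)}]
\item Every $x\in L_p^+$ admits $a\in L_p^+$ with
$$M_n(x)\le a\quad(n\ge0),\qquad \|a\|_p\le C_p\|x\|_p,
\qquad\mbox{where}\quad C_p=64\,\frac{p^2}{(p-1)^2}\,.$$
The order of $C_p$ is optimal: no constant smaller than
$(\pi e)^{-2}p^2(p-1)^{-2}$ works for all $\M$ and $T$.
\item If {\rm (0.IV)} also holds, every $x\in L_p^+$ admits
$a\in L_p^+$ with
$$T^n(x)\le a\quad(n\ge0),\qquad \|a\|_p\le C'_p\|x\|_p,$$
where $C_p'$ depends only on $p$.
\end{enumerate}
\end{thm}

In \cite{JX2}, part i) is deduced from Yeadon's inequality through a
noncommutative Marcinkiewicz theorem. That theorem was simplified by
Dirksen \cite{Di} and by Cadilhac and Ricard \cite{CR}; the
combination of \cite{Ye} and \cite{CR} is the simplest earlier route
to the order $(p-1)^{-2}$ that we know. The optimality is obtained
in \cite{JX2} from the corresponding result for Doob's inequality
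\cite{JX1} and a lemma of Neveu. Part ii) is proved there by Stein's
method of Ces\`aro means of complex order.

The closest work to ours is the recent paper of Ghorui, Hong and Ray
\cite{GHR}, who treat all positive contractions on a single $L_p$.
By a telescoping argument they reduce the maximal inequality to an
estimate of the form
\begin{equation}\label{Aq}
\sum_k\tau(w_k^{q-1}v_k)\le K_q\,\|w_0\|_q^{q-1}
\Big\|\sum_kv_k\Big\|_q,\qquad
w_0\ge w_1\ge\cdots\ge0,\quad v_k\ge0,
\end{equation}
with $q=p'$. For $q\le2$ this is immediate, since $t^{q-1}$ is
operator monotone. The difficulty lies in the range $q>2$. There
they invoke a result of Hong, Li, Ricard and Wang \cite{HLRW}, which
rests on repeated use of the noncommutative Doob inequality, and
their bound for the constant is exponential in $p'$
\cite[Remark 3.2]{GHR}.

Our main observation is that for an integer $q$, after
normalization, $q$ times the left side of (\ref{Aq}) is the
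derivative at $0$ of a polynomial of degree at most $q$ mapping
$[0,1]$ into itself. Markov's inequality then gives $K_q=q$. With
the telescoping argument of \cite{GHR}, this proves part i) with the
constant $q^2$, and the three lines theorem supplies the remaining
exponents. Thus Yeadon's inequality and the Marcinkiewicz theorem,
or alternatively Doob's inequality, are replaced by a classical fact
about scalar polynomials.

For part ii) we keep Stein's principle of interpolating between part
i) and a spectral estimate on $L_2$, but we need neither Ces\`aro
means of complex order nor higher order differences. Instead, $T^n$
is read off as a Fourier coefficient of a power of the resolvent.
Optimality is checked directly on an explicit map on matrices.

The paper is arranged as follows. Section 1 lists the classical
facts we use. Section 2 contains two soft results, on duality and on
interpolation. Inequality (\ref{Aq}) is proved in section 3, the two
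maximal inequalities in sections 4 and 5, and the lower bound in
section 6. No result of the papers discussed above is assumed.

\section{Preliminaries}

We use H\"older's inequality, the cyclicity of $\tau$, and the
following standard facts (see \cite{PX}).
\begin{itemize}
\item For $1\le p<\infty$ the pairing $\tau(xy)$ identifies $L_p^*$
isometrically with $L_{p'}$, where $L_\infty=\M$. The same holds for
the selfadjoint parts.
\item An element $x\in L_p$ is positive iff $\tau(xy)\ge0$ for all
$y\in L_{p'}^+$. If $0\le x\le y$, then $\|x\|_p\le\|y\|_p$. Each
$x\in L_p$ equals $x_1-x_2+i(x_3-x_4)$ with $x_j\ge0$ and
$\|x_j\|_p\le\|x\|_p$.
\item (Riesz-Thorin) A linear map on $L_1\cap\M$ which is
contractive for $\|\cdot\|_1$ and $\|\cdot\|_\infty$ extends by
density to a contraction on $L_p$ for $1\le p<\infty$.
\end{itemize}
The next lemma is well known, and gives a meaning to Theorem
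\ref{main}.

\begin{lem}\label{ext}
Under {\rm (0.I) - (0.III)}, the restriction of $T$ to $L_1\cap\M$
extends to a positive contraction on $L_p$ for $1\le p<\infty$. If
{\rm (0.IV)} also holds, the extension to $L_2$ is selfadjoint.
\end{lem}

\pf By (0.II) and (0.III), $T$ extends to a bounded positive map on
$L_1$. Its adjoint is a positive map on $\M$ with $T^*(1)\le1$. The
norm of a positive map on a unital C*-algebra is attained at $1$
(Russo-Dye; see \cite[Chapter 2]{Pa}), so $T$ is contractive on
$L_1$. Now apply Riesz-Thorin. Positivity and symmetry pass to the
extensions by density. \cqd

We also need the following form of Markov's inequality
\cite[Section 5.1]{BE}.

\begin{lem}[A.~A.~Markov]\label{markov}
If $Q$ is a real polynomial of degree at most $q$ and $0\le Q\le1$
on $[0,1]$, then $|Q'(0)|\le q^2$.
\end{lem}

Indeed, $f(s)=2Q\big((1-\cos s)/2\big)-1$ is a trigonometric
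polynomial of degree at most $q$ with $|f|\le1$ and $f''(0)=Q'(0)$.
So it suffices to apply twice Bernstein's inequality
$\|g'\|_\infty\le q\|g\|_\infty$, valid for all trigonometric
polynomials $g$ of degree at most $q$.

\section{The maximal norms $[S]_p$}

Let $S=(S_n)$ be a sequence of linear maps, each bounded on every
$L_p$ ($1\le p\le\infty$), the different realizations agreeing on
$L_1\cap\M$. In our applications each $S_n$ is a power series in $T$
with summable coefficients. For $1<p\le\infty$ let $[S]_p$ be the
least $C\in[0,\infty]$ such that
$$\sum_n\big|\tau\big(S_n(x)y_n\big)\big|
\le C\,\|x\|_p\,\Big\|\sum_ny_n\Big\|_{p'}$$
for all $x\in L_p^+$ and all finitely supported sequences $(y_n)$ in
$L_{p'}^+$.

The two propositions below are elementary versions of the duality
theorem of \cite{Ju} and of the complex interpolation result in
\cite[Section 2]{JX2}. We prove them directly.

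\begin{prop}\label{dual}
Let $1<p<\infty$ and $C<\infty$, and let the $S_n$ be positive. Then
$[S]_p\le C$ iff every $x\in L_p^+$ admits $a\in L_p^+$ with
$S_n(x)\le a$ for all $n$ and $\|a\|_p\le C\|x\|_p$.
\end{prop}

\pf Sufficiency is H\"older's inequality. Conversely, suppose
$[S]_p\le C$ and let $x\ge0$, $\|x\|_p=1$. The set $B$ of
selfadjoint $a\in L_p$ with $\|a\|_p\le C$ is convex and weakly
compact. Hence, for fixed $N$, the set
$$\big\{(a-b_n)_{n\le N}:\ a\in B,\ b_n\in L_p^+\big\}$$
is convex and weakly closed. If it did not contain
$(S_n(x))_{n\le N}$, the Hahn-Banach theorem would give selfadjoint
$y_n\in L_{p'}$ with
$$\sum_{n\le N}\tau\big(S_n(x)y_n\big)>
\sup_{a\in B,\ b_n\ge0}\ \sum_{n\le N}\tau\big((a-b_n)y_n\big).$$
The supremum is finite only if all $y_n\ge0$, and it then equals
$C\|\sum y_n\|_{p'}$. This contradicts $[S]_p\le C$. So the weakly
compact sets $\{a\in B: a\ge S_n(x)\mbox{ for }n\le N\}$ are
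nonempty. They decrease with $N$, and therefore have a common
point. \cqd

\begin{prop}\label{interp}
Let $p_0,p_1\in(1,\infty]$ be distinct, with $[S]_{p_0}$ and
$[S]_{p_1}$ finite. If $0<\theta<1$ and
$1/p=(1-\theta)/p_0+\theta/p_1$, then
$$[S]_p\le16\,[S]_{p_0}^{1-\theta}\,[S]_{p_1}^{\theta}.$$
\end{prop}

\pf Put $q=p'$. Take $x$ and $(y_n)$ as in the definition of
$[S]_p$, and let $y=\sum y_n$. We can approximate $x$ in $L_p$ by
$x1_{(1/k,k)}(x)$, and $y_n$ in $L_q$ by $f_ky_nf_k$, where the
projections $f_k=1_{(1/k,k)}(y)$ increase to the support of $y$. So
we may assume that $x$ and $y$ are bounded, have supports of finite
trace and are invertible on these supports, where all their powers
will be taken. Normalize $\|x\|_p=\|y\|_q=1$ and set
$u_n=y^{-1/2}y_ny^{-1/2}$. Then $u_n\ge0$ and $\sum u_n\le1$. The
function
$$F(z)=\sum_n\varepsilon_n\,
\tau\big(S_n(x^{p(1-z)})\;y^{qz/2}u_ny^{qz/2}\big)$$
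is entire and bounded on vertical strips. We choose the unimodular
scalars $\varepsilon_n$ so that $F(1/q)=\sum|\tau(S_n(x)y_n)|$.

Let ${\rm Re}\,z=1/r'$ with $r\in\{p_0,p_1\}$. Then $x^{p(1-z)}$ has
norm $1$ in $L_r$, so it splits into four positive elements of norm
at most $1$. Also $b=y^{qz/2}$ has norm $1$ in $L_{2r'}$. With
$c_j=(b^*+i^jb)/2$, polarization gives
$$bu_nb=\sum_{j=0}^3i^{-j}\,c_j^*u_nc_j,\qquad\mbox{and}\qquad
\Big\|\sum_nc_j^*u_nc_j\Big\|_{r'}\le\|c_j\|_{2r'}^2\le1 .$$
Thus $|F(z)|\le16\,[S]_r$, and the three lines theorem finishes the
proof. \cqd

\section{A trace inequality}

The following result is the heart of the paper. It replaces the
inequality $w_k^{q-1}\le w_0^{q-1}$, which fails for operators when
$q>2$.

\begin{thm}\label{trace}
Let $q\ge2$ be an integer. If $w_0\ge w_1\ge\cdots\ge w_N\ge0$ and
$v_0,\dots,v_N\ge0$ belong to $L_q$, then
$$\sum_{k=0}^N\tau(w_k^{q-1}v_k)\le
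q\,\|w_0\|_q^{q-1}\,\Big\|\sum_{k=0}^Nv_k\Big\|_q .$$
\end{thm}

\pf Put $s_k=v_k+\cdots+v_N$ and $s_{N+1}=0$. By homogeneity we may
assume $\|w_0\|_q=\|s_0\|_q=1$. Consider the real polynomial
$$Q(t)=\sum_{k=0}^N\Big(\tau\big[((1-t)w_k+ts_k)^q\big]
-\tau\big[((1-t)w_k+ts_{k+1})^q\big]\Big),$$
of degree at most $q$. For $0\le t\le1$ the operators occurring here
form a chain
$$(1-t)w_0+ts_0\ \ge\ (1-t)w_0+ts_1\ \ge\ (1-t)w_1+ts_1\ \ge\
(1-t)w_1+ts_2\ \ge\ \cdots\ \ge\ 0,$$
whose first member has $L_q$-norm at most $1$. So $Q(t)$ is the
alternating sum of a nonincreasing sequence of numbers in $[0,1]$,
and hence $0\le Q(t)\le1$. By Lemma \ref{markov}, $Q'(0)\le q^2$. On
the other hand, by the cyclicity of the trace,
$$Q'(0)=q\sum_{k=0}^N\tau\big(w_k^{q-1}(s_k-s_{k+1})\big)
=q\sum_{k=0}^N\tau(w_k^{q-1}v_k).$$
Dividing by $q$ gives the result. \cqd

\section{Maximal inequalities for ergodic averages}

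By Proposition \ref{dual}, the next theorem gives the inequality in
Theorem \ref{main}, i).

\begin{thm}\label{erg}
Assume {\rm (0.I) - (0.III)}, and let $M=(M_n)_{n\ge0}$,
$1<p<\infty$ and $q=p'$. Then $[M]_p\le64\,q^2$. If $q$ is an
integer, then $[M]_p\le q^2$.
\end{thm}

\pf Suppose first that $q$ is an integer. Up to the appeal to
Theorem \ref{trace}, the argument is that of \cite[Lemma 3.1]{GHR}.
The adjoint $U$ of $T:L_p\to L_p$ is a positive contraction on
$L_q$. Given a finitely supported sequence $(y_n)$ in $L_q^+$,
define
$$v_k=\sum_{n\ge k}\frac{y_n}{n+1}\,,\qquad
w_k=\sum_{j\ge0}U^j(v_{k+j}),\qquad k\ge0 .$$
Both sequences are positive and vanish for large $k$. Since $(v_k)$
decreases and $U$ is positive, $(w_k)$ decreases too. Moreover,
$$\sum_kv_k=\sum_ny_n,\qquad w_0=\sum_nM_n(U)(y_n),\qquad
w_k=v_k+U(w_{k+1}).$$
By the last identity and the inequalities of H\"older and Young,
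\begin{equation}\label{step}
\tau(w_k^{q-1}v_k)\ \ge\ \|w_k\|_q^q-\|w_k\|_q^{q-1}\|w_{k+1}\|_q
\ \ge\ \frac1q\,\big(\|w_k\|_q^q-\|w_{k+1}\|_q^q\big).
\end{equation}
Summing over $k$ and using Theorem \ref{trace}, we get
$$\|w_0\|_q^q\le q\sum_k\tau(w_k^{q-1}v_k)
\le q^2\,\|w_0\|_q^{q-1}\Big\|\sum_ny_n\Big\|_q .$$
Hence $\sum_n\tau(M_n(x)y_n)=\tau(xw_0)\le q^2\|x\|_p\|\sum y_n\|_q$
for $x\in L_p^+$. That is, $[M]_p\le q^2$.

If $q$ is not an integer, let $m=\lceil q\rceil\le2q$, so that
$m'<p<\infty$. We have just seen that $[M]_{m'}\le m^2$, and
$[M]_\infty\le1$ by (0.I). Proposition \ref{interp} gives
$[M]_p\le16m^2\le64q^2$. \cqd

\noindent{\bf Remark.} The same proof applies to martingales. Let
${\mathcal E}_n$ be the trace preserving conditional expectations of
an increasing filtration, let $y_n\in L_q^+$, and put
$w_n=\sum_{k\le n}{\mathcal E}_k(y_k)$. As in (\ref{step}),
$$\|w_n\|_q^q-\|w_{n-1}\|_q^q\le
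q\,\tau\big(w_n^{q-1}{\mathcal E}_n(y_n)\big)
=q\,\tau(w_n^{q-1}y_n).$$
Theorem \ref{trace}, with the order of the indices reversed, yields
$\|\sum{\mathcal E}_n(y_n)\|_q\le q^2\|\sum y_n\|_q$ for integers
$q\ge2$. Sukochev and Zhou \cite{SZ} conjecture this bound for all
real $q>2$; we obtain only the integer case.

\section{Maximal inequalities for powers of symmetric maps}

By Proposition \ref{dual} again, part ii) of Theorem \ref{main}
takes the following form.

\begin{thm}\label{sym}
Assume {\rm (0.I) - (0.IV)} and let $1<p<\infty$. Then
$[(T^n)_{n\ge0}]_p\le C_p'$, where $C_p'$ depends only on $p$.
\end{thm}

We write $T^n$, up to a harmless term, as an integral of maps which
depend only on the dyadic block containing $n$. These maps are
uniformly bounded in $L_r$ by Theorem \ref{erg}, and decay rapidly
in $L_2$. This is a familiar scheme in harmonic analysis; compare
\cite{Co} and \cite{DR}.

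If $x\ge0$ and $a$ majorizes $T^{2n}(x+Tx)$ for all $n\ge1$, then
$a+x+Tx$ majorizes every $T^n(x)$. Replacing $T$ by $T^2$, we
therefore assume in this section that the spectrum of $T$ on $L_2$
lies in $[0,1]$, and we consider only $n\ge1$.

The letter $N$ will run over $1,2,4,8,\dots$, and $\rho=N/(N+1)$.
For $\xi\in\real$ put
$$R_N(\xi)=\big((N+1)I-Ne^{i\pi\xi/N}T\big)^{-1},\qquad A_N=R_N(0).$$
Fix an integer $m\ge1$, to be chosen later. By the binomial series,
\begin{equation}\label{series}
R_N(\xi)^m=\frac1{(N+1)^m}\sum_{k\ge0}\binom{k+m-1}{m-1}
\rho^k\,e^{i\pi k\xi/N}\,T^k .
\end{equation}
The Abel mean
$$A_N=(1-\rho)\sum_{k\ge0}\rho^kT^k
=(1-\rho)^2\sum_{k\ge0}(k+1)\rho^kM_k$$
is a convex combination of the $M_k$. So any majorant of all
$M_k(x)$ also majorizes all $A_N(x)$. Define
$S^\xi=(S_n^\xi)_{n\ge1}$ by setting, for $N\le n<2N$,
$$S_n^\xi=R_N(\xi)^m(I-A_N)\quad\mbox{if }|\xi|\le N,\qquad
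S_n^\xi=0\quad\mbox{if }|\xi|>N .$$

\begin{lem}\label{Lr}
For $1<r<\infty$ and $\xi\in\real$ we have
$[S^\xi]_r\le2\,C_r^{m+1}$.
\end{lem}

\pf Let $x\in L_r^+$. Put $a_0=x$, and let $a_{j+1}$ be the majorant
of the averages $M_k(a_j)$ given by Theorem \ref{main}, i). By
induction, $A_N^j(x)\le a_j$ for all $N$, and
$\|a_j\|_r\le C_r^j\|x\|_r$. By (\ref{series}), the coefficients of
$S_n^\xi$ as a power series in $T$ are dominated in modulus by those
of $A_N^m+A_N^{m+1}$. For $y_n\in L_{r'}^+$ all the numbers
$\tau(T^k(x)y_n)$ are nonnegative, so
$$\big|\tau\big(S_n^\xi(x)y_n\big)\big|
\le\tau\big((A_N^m+A_N^{m+1})(x)\,y_n\big)
\le\tau\big((a_m+a_{m+1})\,y_n\big).$$
Sum over $n$ and apply H\"older's inequality. \cqd

\begin{lem}\label{L2}
For $\xi\in\real$ we have $[S^\xi]_2\le2\max(1,|\xi|)^{1-m}$.
\end{lem}

\pf Let $|\xi|\le N$ and $\lambda\in[0,1]$. Put $u=N(1-\lambda)$ and
$t=\pi\xi/N$. Then
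$$\big|N+1-Ne^{it}\lambda\big|\ge\max(1+u,|\xi|).$$
The bound $1+u$ is the triangle inequality. For the other one, note
that the distance from $(N+1)e^{-it}$ to $[0,\infty)$ is
$(N+1)|\sin t|$ if $|t|\le\pi/2$ and $N+1$ if $\pi/2\le|t|\le\pi$;
in both cases it is at least $N|t|/\pi$. Thus on $L_2$ we have
$S_N^\xi=\sigma_N(T)$, where
$$|\sigma_N(\lambda)|=\big|N+1-Ne^{it}\lambda\big|^{-m}\frac u{1+u}
\le\max(1,|\xi|)^{1-m}\min(u,u^{-1}).$$
For fixed $\lambda$, the number $u$ doubles with $N$, so
$\sum_N\min(u,u^{-1})^2\le8/3$. By the spectral theorem,
$$\Big(\sum_N\|S_N^\xi(x)\|_2^2\Big)^{1/2}
\le2\max(1,|\xi|)^{1-m}\,\|x\|_2,\qquad x\in L_2 .$$
Now let $(y_n)$ be finitely supported in $L_2^+$. For suitable
unimodular $\varepsilon_n$,
$$\sum_n\big|\tau\big(S_n^\xi(x)y_n\big)\big|
=\sum_N\tau\big(S_N^\xi(x)h_N\big),\qquad
h_N=\sum_{N\le n<2N}\varepsilon_ny_n .$$
Since $\tau(y_ny_k)\ge0$, we have
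$\sum_N\|h_N\|_2^2\le\sum_{n,k}\tau(y_ny_k)=\|\sum y_n\|_2^2$. The
Cauchy-Schwarz inequality completes the proof. \cqd

\noindent{\it Proof of Theorem \ref{sym}.} Choose $r\in(1,\infty)$,
$r\ne2$, and $\theta\in(0,1]$ with $1/p=(1-\theta)/r+\theta/2$. Then
choose $m$ with $(m-1)\theta\ge2$. These choices depend only on $p$.
The two lemmas and Proposition \ref{interp} (or Lemma \ref{L2}
alone, if $p=2$) give
\begin{equation}\label{decay}
[S^\xi]_p\le32\,C_r^{m+1}\max(1,|\xi|)^{-2}.
\end{equation}

Let $N\le n<2N$. Then $\rho^{-n}\le e^2$ and
$\binom{n+m-1}{m-1}\ge(N+1)^{m-1}/(m-1)!$. Taking the $n$-th Fourier
coefficient in (\ref{series}), we find
$$T^n=\gamma_n\int_{-N}^Ne^{-i\pi n\xi/N}R_N(\xi)^m\,d\xi,\qquad
\gamma_n=\frac{(N+1)^m}{2N\rho^n\binom{n+m-1}{m-1}}\le e^2(m-1)!\,.$$
Multiplying by $I-A_N$ yields
$$T^n=T^nA_N+\gamma_n\int_\real e^{-i\pi n\xi/N}S_n^\xi\,d\xi .$$
Let $x\in L_p^+$ with $\|x\|_p\le1$, and let $a$ be as in Theorem
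\ref{main}, i). Then
$$T^nA_N(x)=\rho^{-n}(1-\rho)\sum_{k\ge n}\rho^kT^k(x)
\le e^2A_N(x)\le e^2a .$$
Hence, for finitely supported $(y_n)$ in $L_{p'}^+$ with
$\|\sum y_n\|_{p'}\le1$,
$$\sum_{n\ge1}\tau\big(T^n(x)y_n\big)\le e^2C_p+e^2(m-1)!
\int_\real\sum_{n\ge1}\big|\tau\big(S_n^\xi(x)y_n\big)\big|\,d\xi .$$
By (\ref{decay}) the integral is at most $128\,C_r^{m+1}$. \cqd

\section{An example}

It remains to prove the optimality assertion in Theorem \ref{main},
i). The example combines two known ideas. Averages over widely
separated times can imitate a chain of projections, as in the lemma
of Neveu used in \cite{JX2}. And the Hilbert matrix detects the
logarithmic growth of triangular truncation; see \cite{KP} and
\cite{JX1}.

\begin{prop}\label{opt}
Let $1<p<\infty$ and $q=p'$. Suppose that $[(M_n(T))_n]_p\le C$ for
every $T$ satisfying {\rm (0.I) - (0.IV)} on a matrix algebra with
its usual trace. Then $C\ge(\pi e)^{-2}q^2$.
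\end{prop}

\pf We work with $d\times d$ matrices. Given an integer $K\ge2$, put
$$n_k=K^{2(d-k)},\qquad \delta_k=\exp\Big(-\frac1{Kn_k}\Big),
\qquad 1\le k\le d .$$
Let $D={\rm diag}(\delta_1,\dots,\delta_d)$ and $T(x)=DxD$. As
$0\le D\le1$, this map satisfies (0.I) - (0.IV). The average
$M_{n_k}$ multiplies the $(i,j)$ entry of a matrix by
$(n_k+1)^{-1}\sum_{l=0}^{n_k}(\delta_i\delta_j)^l$. If $i,j\le k$,
this number lies in $[e^{-2/K},1]$. Otherwise $k<d$ and
$\delta_i\delta_j\le\delta_{k+1}=e^{-K/n_k}$, so it is at most
$(1+n_k/K)/(n_k+1)\le2/K$. Thus $M_{n_k}(x)\to P_kxP_k$ as
$K\to\infty$, where $P_k$ is the projection onto the first $k$
coordinates. Consequently, for all positive matrices
$x,y_1,\dots,y_d$,
\begin{equation}\label{corner}
\sum_{k=1}^d\tau(P_kxP_k\,y_k)\le
C\,\|x\|_p\,\Big\|\sum_{k=1}^dy_k\Big\|_q .
\end{equation}

Let $x$ be the rank one projection with all entries equal to $1/d$,
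and let $H$ be the matrix
$$H_{jk}=\frac1{\pi(k-j+\frac12)}
=\frac1{2\pi}\int_0^{2\pi}\big(-ie^{is/2}\big)\,e^{i(k-j)s}\,ds .$$
It is a Toeplitz matrix with unimodular symbol, so
$\|H\|_\infty\le1$. Take $y_k=\eta_k\eta_k^*$, where $\eta_k$ is the
$k$-th column of $H$. Then $\sum y_k=HH^*\le1$, and the right side
of (\ref{corner}) is at most $Cd^{1/q}$. The left side equals
$$\frac1{\pi^2d}\sum_{k=1}^d
\Big(\sum_{l=0}^{k-1}\frac1{l+\frac12}\Big)^2
\ \ge\ \frac1{\pi^2}\Big(\frac1d\sum_{k=1}^d(1+\log k)\Big)^2
\ \ge\ \frac{(\log d)^2}{\pi^2}\,,$$
by the Cauchy-Schwarz inequality and $d!\ge(d/e)^d$. Choosing an
integer $d$ with $e^q\le d\le e^{2q}$, we get
$C\ge(\pi e)^{-2}q^2$. \cqd

In view of Proposition \ref{dual}, the proof of Theorem \ref{main}
is now complete.

\begin{thebibliography}{HLRW}

\bibitem[BE]{BE}
Borwein, P. and Erd\'elyi, T.
\newblock {\em Polynomials and polynomial inequalities.}
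\newblock Springer-Verlag, New York, 1995.

\bibitem[CR]{CR}
Cadilhac, L. and Ricard, \'E.
\newblock Revisiting the Marcinkiewicz theorem for non commutative
maximal functions.
\newblock arXiv:2210.17201.

\bibitem[Co]{Co}
Cowling, M.
\newblock Harmonic analysis on semigroups.
\newblock {\em Ann. of Math.}, 117:267--283, 1983.

\bibitem[Di]{Di}
Dirksen, S.
\newblock Weak-type interpolation for noncommutative maximal
operators.
\newblock arXiv:1212.5168.

\bibitem[DS]{DS}
Dunford, N. and Schwartz, J.T.
\newblock Convergence almost everywhere of operator averages.
\newblock {\em J. Rational Mech. Anal.}, 5:129--178, 1956.

\bibitem[DR]{DR}
Duoandikoetxea, J. and Rubio de Francia, J.L.
\newblock Maximal and singular integral operators via Fourier
transform estimates.
\newblock {\em Invent. Math.}, 84:541--561, 1986.

\bibitem[GHR]{GHR}
Ghorui, H., Hong, G. and Ray, S.K.
\newblock Akcoglu's maximal ergodic theorem on non-commutative
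$L_p$-spaces.
\newblock arXiv:2612.15450.

\bibitem[HLRW]{HLRW}
Hong, G., Li, W., Ricard, \'E. and Wang, L.
\newblock Noncommutative maximal inequalities for polynomial ergodic
averages.
\newblock arXiv:2610.06455.

\bibitem[Ju]{Ju}
Junge, M.
\newblock Doob's inequality for non-commutative martingales.
\newblock {\em J. Reine Angew. Math.}, 549:149--190, 2002.

\bibitem[JX1]{JX1}
Junge, M. and Xu, Q.
\newblock On the best constants in some non-commutative martingale
inequalities.
\newblock {\em Bull. London Math. Soc.}, 37:243--253, 2005.

\bibitem[JX2]{JX2}
Junge, M. and Xu, Q.
\newblock Noncommutative maximal ergodic theorems.
\newblock {\em J. Amer. Math. Soc.}, 20:385--439, 2007.

\bibitem[KP]{KP}
Kwapie\'n, S. and Pe{\l}czy\'nski, A.
\newblock The main triangle projection in matrix spaces and its
applications.
\newblock {\em Studia Math.}, 34:43--68, 1970.

\bibitem[L]{L}
Lance, E.C.
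\newblock Ergodic theorems for convex sets and operator algebras.
\newblock {\em Invent. Math.}, 37:201--214, 1976.

\bibitem[Pa]{Pa}
Paulsen, V.
\newblock {\em Completely bounded maps and operator algebras.}
\newblock Cambridge Univ. Press, 2002.

\bibitem[PX]{PX}
Pisier, G. and Xu, Q.
\newblock Non-commutative $L^p$-spaces.
\newblock In {\em Handbook of the geometry of Banach spaces,
Vol.~2}, 1459--1517. North-Holland, Amsterdam, 2003.

\bibitem[St]{St}
Stein, E.M.
\newblock On the maximal ergodic theorem.
\newblock {\em Proc. Nat. Acad. Sci. U.S.A.}, 47:1894--1897, 1961.

\bibitem[SZ]{SZ}
Sukochev, F. and Zhou, D.
\newblock Noncommutative sharp dual Doob inequalities.
\newblock {\em J. Operator Theory}, 94:445--455, 2025.

\bibitem[Ye]{Ye}
Yeadon, F.J.
\newblock Ergodic theorems for semifinite von Neumann algebras. I.
\newblock {\em J. London Math. Soc. (2)}, 16:326--332, 1977.

\end{thebibliography}

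\end{document}
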